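\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}\newcommand{\bh}{\mathbf h}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Khintchine's theorem without monotonicity]{Khintchine's theorem without monotonicity on missing-digit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a self-similar measure on a missing-digit set in base $b$, such as the Cantor--Lebesgue measure. We prove that for $d\ge d_0(\mu)$ the product measure $\mu^d$ obeys Khintchine's zero--one law, with an asymptotic count of solutions, for arbitrary moving targets and for every approximation function, monotonic or not, such that
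\[\psi(q)\le b^{-2\log\log q\,\log\log\log q}.\]
This condition is best possible apart from the constant $2$. For the natural measure with one missing digit in a large base, one can take $d_0=3$. On the line we obtain counting laws along arbitrary sequences of denominators of moderate growth. The key estimate is that, with $H=b^L$,
\[\sum_{0<|h|\le H}|\widehat\mu(hq)|\le L^{-2}\]
for all but $H^{O(1)}$ of the integers $q\le b^{-1}\exp\exp(L/\log L)$, together with its analogue for pairs of denominators.
\end{abstract}

\maketitle

\section{Introduction}

Let $b\ge3$ be an integer and let $D\subseteq\{0,\dots,b-1\}$ with $2\le\#D<b$. The \emph{missing-digit set} $K_{b,D}$ consists of the numbers $\sum_{j\ge1}a_jb^{-j}$ with all $a_j\in D$. Throughout, $\mu$ is the law of this sum when the digits are independent and equal $k\in D$ with probability $p_k>0$. The basic example is the Cantor--Lebesgue measure on the middle-third Cantor set $C=K_{3,\{0,2\}}$. If $\#D=b-1$ and the $p_k$ are equal, we call $\mu$ a \emph{one-missing-digit measure}.

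Mahler \cite{Mahler} asked how well the points of $C$ can be approximated by rationals. To state the metric form of the question, take $d\ge1$, a function $\psi:\N\to[0,\infty)$ and a sequence $\by=(\by_q)$ in $\R^d$, and put
\[W_d(\psi,\by)=\{\bx\in[0,1]^d:\|q\bx-\by_q\|<\psi(q)\text{ for infinitely many }q\in\N\},\]
where $\|\cdot\|$ is the distance to $\Z^d$ in the maximum norm. One wants to know when
\begin{equation}\label{law}
\mu^d(W_d(\psi,\by))=\begin{cases}0&\text{if }\sum_q\psi(q)^d<\infty,\\ 1&\text{if }\sum_q\psi(q)^d=\infty.\end{cases}
\end{equation}
For Lebesgue measure, $\by=0$ and monotonic $\psi$, this is Khintchine's theorem. Monotonicity is needed when $d=1$ \cite{DS}. Gallagher \cite{Gal} removed it for $d\ge2$, and for a fixed inhomogeneous shift it was removed for $d\ge3$ in \cite{Yu19,AR}. A theorem without monotonicity treats all sets of admissible denominators at once, since $\psi$ may be supported on any of them.

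On fractals, two choices of denominators have received most attention. The first is the set of all integers, with $\psi$ monotonic and $\by=0$. After work of Khalil and L\"uthi \cite{KL}, and Fourier-analytic work in \cite{Yu21,CVY,CY24}, B\'enard, He and Zhang \cite{BHZ,BHZ2} established \eqref{law} in this case for self-similar measures.

The second is the set of powers of an integer. Levesley, Salp and Velani \cite{LSV} found that approximation on $C$ with denominators $3^n$ is governed by a different series, so that \eqref{law} is false for general $\psi$. Velani conjectured that the Lebesgue series is the right one for the denominators $2^n$. Partial results were obtained in \cite{ACY,ABCY,Baker}. Dai, Li, Wang and Wu \cite{DLWW} improved them through a mean-square bound for $\widehat\mu(h2^n)$; see also \cite{Bandi}. Chow and Yu \cite{CY26} then proved the conjecture. All these arguments use the arithmetic of the particular sequence $2^n$.

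This leaves the question of what is true for arbitrary denominators. We show that, in sufficiently high dimension, a very mild decay condition on $\psi$ removes every obstruction. Write
\[\cL(q)=\log\log q\cdot\log\log\log q.\]

\begin{thm}\label{main}
There is $d_0=d_0(\mu)$ with the following property. Let $d\ge d_0$, let $\by$ be any sequence in $\R^d$, and let $\psi:\N\to[0,\infty)$ satisfy
\begin{equation}\label{decay}
\psi(q)\le b^{-2\cL(q)}\quad\text{for all large }q.
\end{equation}
Then \eqref{law} holds. In the divergence case, for $\mu^d$-a.e.\ $\bx$,
\[\lim_{N\to\infty}\frac{\#\{q\le N:\|q\bx-\by_q\|<\psi(q)\}}{\sum_{q\le N}(2\psi(q))^d}=1.\]
If $\mu$ is a one-missing-digit measure and $b$ exceeds an absolute constant, one can take $d_0=3$.
\end{thm}

The order of decay in \eqref{decay} is the true threshold, for every $\mu$ and in every dimension.

\begin{thm}\label{sharp}
For every $\mu$ and every $d\ge1$ there are $c>0$ and a function $\psi$, with $\psi(q)\le b^{-c\cL(q)}$ for large $q$ and $\sum_q\psi(q)^d=\infty$, such that $\mu^d(W_d(\psi,\by))=0$ for Lebesgue almost every constant target $\by\in\R^d$.
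\end{thm}

\begin{rem}
Let $d\ge d_0$, let $\mathcal A\subseteq\N$ be any set, and let $\tau>0$. By Theorem~\ref{main}, the inequality $\|q\bx\|<q^{-\tau}$ has infinitely many solutions $q\in\mathcal A$ for $\mu^d$-a.e.\ $\bx$ if and only if $\sum_{q\in\mathcal A}q^{-d\tau}=\infty$. For instance, the number of primes $p\le N$ with $\|p\bx\|<p^{-1/d}$ is almost surely asymptotic to $2^d\log\log N$.
\end{rem}

On the line, the same estimates give counting laws of the type proved for $2^n$ in \cite{Baker,DLWW}, with no arithmetic assumption on the sequence.

\begin{thm}\label{line}
Let $(q_n)$ be a strictly increasing sequence of positive integers and $(y_n)$ a sequence of real numbers. Consider the statement
\begin{equation}\label{count1}
\lim_{N\to\infty}\frac{\#\{n\le N:\|q_nx-y_n\|<n^{-\tau}\}}{2\sum_{n\le N}n^{-\tau}}=1\quad\text{for $\mu$-a.e.\ }x.
\end{equation}
\begin{enumerate}
\item[(i)] There is $\tau_0=\tau_0(\mu)>0$ such that \eqref{count1} holds for $0<\tau<\tau_0$ whenever $\log\log q_n=o(\log n/\log\log n)$.
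\item[(ii)] Let $0<\tau_1<1$, and let $\mu$ be a one-missing-digit measure with $b\ge b_0(\tau_1)$. Then \eqref{count1} holds for $0<\tau\le\tau_1$ whenever $\log q_n=O(\log n)$. Moreover, $\mu(W_1(\psi,\by))=0$ whenever $\sum_q\psi(q)<\infty$ and $\psi(q)\le q^{-\delta}$ for some $\delta>0$.
\end{enumerate}
\end{thm}

\begin{rem}
We do not obtain the full law \eqref{law} for $d=1$ or $d=2$. For the middle-third Cantor set the proof gives a large, effectively computable $d_0$, which we have not tried to optimize. Theorem~\ref{main} does not contain Velani's conjecture. There $\psi(2^n)$ is about $1/n$, and Theorem~\ref{sharp} shows that at this size no result can hold for all denominators and targets.
\end{rem}

We now describe the method. As in \cite{Yu21,CVY,Baker,DLWW,CY26}, the first two moments of the counting function are compared with their Lebesgue counterparts by Fourier expansion. The coefficient $\widehat\mu(\xi)$ is small unless $\xi$ has few non-zero signed digits, and counting such $\xi$ is an idea that goes back to Erd\H os \cite{Erd} and Kahane \cite{Kah}. However, a count over all frequencies up to $Q$ loses a factor depending on $Q$, and here $Q$ may be far larger than any power of $1/\psi$.

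The new ingredient is Lemma~\ref{omega}. The frequencies that matter lie in a progression $\{hq+h'r:|h|,|h'|\le H\}$. Suppose that many of them have few non-zero digits. We show that a large subset of them then differ from one another, in essence, only within a few windows of $O(\log H)$ digits. Their differences therefore have short descriptions which do not mention $q$ or $r$. This leaves only $H^{O(1)}$ possibilities for $r$ once $q$ is given. There are $O(\log\log H)$ windows, and the cost of recording their positions is what produces the threshold $\cL(q)$.

Section~\ref{sec2} proves the Fourier estimates, and Section~\ref{sec3} turns them into bounds for measures. Theorems~\ref{main}, \ref{sharp} and \ref{line} are proved in Sections~\ref{sec4}, \ref{sec5} and \ref{sec6} respectively.

\medskip
\noindent\textbf{Notation.} We write $e(t)=e^{2\pi it}$, $\widehat\mu(\xi)=\int e(-\xi x)\,d\mu(x)$ and $[X]=\Z\cap[-X,X]$. Thus $q[X]+r[Y]$ is the \emph{set} of integers $hq+h'r$ with $|h|\le X$ and $|h'|\le Y$. We put $M(q,r)=qr/\gcd(q,r)^2$. The letter $L$ denotes a large integer, and always $H=b^L$. Implied constants may depend on $\mu$, $d$ and other fixed parameters.

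\section{Preliminary lemmas}\label{sec2}

Put $Q_L=\exp\exp(L/\log L)$ and $\cQ_L=\{q\in\N:bq\le Q_L\}$. For $\ell\le L$ define
\[E_L(q)=\sum_{0<|h|\le H}|\widehat\mu(hq)|,\qquad
E_{\ell,L}(q,r)=\sum_{\xi\in(q[b^\ell]+r[H])\setminus\{0\}}|\widehat\mu(\xi)|.\]
The main result of this section is the following.

\begin{prop}\label{key}
There are $\beta\in(0,1)$, $\theta>0$ and, for all large $L$, partitions $\cQ_L=\cG_L\sqcup\cB_L$ with the following properties.
\begin{enumerate}
\item[(a)] $\#\cB_L\le H^{1+\theta}$. We have $E_L(q)\le L^{-2}$ for $q\in\cG_L$, and $E_L(q)\le H^\beta$ for every $q\in\N$.
\item[(b)] Let $\ell\le L$ be large and $q\in\cG_\ell$. Then $E_{\ell,L}(q,r)\le H^\beta$ for all $r\in\cG_L$. Call $r\in\cG_L$ an \emph{exceptional partner} of $q$ if $E_{\ell,L}(q,r)>2\ell^{-2}$. There are at most $H^{2+\theta}$ exceptional partners, and each satisfies $M(q,r)>H^{7\beta}$.
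\item[(c)] Fix $\lambda>0$ and let $L$ be large in terms of $\lambda$. If only integers $q,r\le H^\lambda$ are considered, the bounds $H^{1+\theta}$ and $H^{2+\theta}$ improve to $H^\theta$ and $H^{1+\theta}$.
\end{enumerate}
For one-missing-digit measures, $\beta$ and $\theta$ can be made arbitrarily small by taking $b$ large.
\end{prop}

The proof needs several auxiliary lemmas. For $\xi,j\in\Z$ let $t_j(\xi)\in[-\frac12,\frac12)$ be congruent to $\xi b^{-j}$ modulo $1$. The \emph{signed digits} of $\xi$ are
\[\ep_j(\xi)=bt_j(\xi)-t_{j-1}(\xi)\in[b].\]
They vanish if $j\le0$ or $b^{j-1}>2|\xi|$, and $\xi=\sum_j\ep_j(\xi)b^{j-1}$. Also
\begin{equation}\label{size}
b\|\xi b^{-j}\|\ge|\ep_j(\xi)|-\tfrac12.
\end{equation}

A \emph{cost} is a function $\phi:[b]\to[0,\infty)$ with $\phi(0)=0$ and $\phi\ge c$ elsewhere, for some $c>0$. The cost of a string of digits is the sum of the costs of its entries. Put
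\[w(\xi)=\sum_j\phi(\ep_j(\xi)),\qquad s(\sigma)=\sum_{\ep\in[b]}e^{-\sigma\phi(\ep)}.\]
Let $\cN(n,u)$ be the number of strings in $[b]^n$ of cost at most $u$. With $C_0=e^{2c}s(2)$ we have
\begin{equation}\label{strings}
\cN(n,u)\le e^{\sigma u}s(\sigma)^n\quad(\sigma>0),\qquad \log s(\sigma)\le C_0e^{-c\sigma}\quad(\sigma\ge2).
\end{equation}

\begin{lem}\label{cost}
\textup{(i)} There are $c>0$ and an integer $1\le m<b$ such that, for the cost equal to $c$ on all non-zero digits,
\begin{equation}\label{fourier}
|\widehat\mu(\xi)|\le e^{-w(m\xi)}\qquad(\xi\in\Z).
\end{equation}
For this cost, $w(\xi-\xi')\le2w(\xi)+2w(\xi')$.

\textup{(ii)} If $\mu$ is a one-missing-digit measure and $b$ is large, then \eqref{fourier} holds with $m=1$ and $\phi(\ep)=\log\max(4/3,2|\ep|/3)$ for $\ep\ne0$. Here $c=\log(4/3)$, $s(2)\le9$ and $s(1)\le4+3\log b$.
\end{lem}

\begin{proof}
Independence of the digits gives $|\widehat\mu(\xi)|=\prod_{j\ge1}g(\xi b^{-j})$, where $g(t)=|\sum_{k\in D}p_ke(kt)|$.

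(i) Take $k<k'$ in $D$ and $m=k'-k$. Then $g(t)\le|p_k+p_{k'}e(mt)|+1-p_k-p_{k'}$. This is at most some $e^{-c}<1$ when $\|mt\|\ge1/(2b)$, so \eqref{fourier} follows from \eqref{size}. If $\ep_j$ and $\ep_{j-1}$ vanish for both $\xi$ and $\xi'$, then $\|(\xi-\xi')b^{-j}\|\le b^{-2}<1/(2b)$, and so $\ep_j(\xi-\xi')=0$. This gives the second assertion.

(ii) Here $g(t)\le(1+|\sin\pi t|^{-1})/(b-1)$. Let $t=\xi b^{-j}$ and $\ep=\ep_j(\xi)$, and use \eqref{size}. If $|\ep|=1$, then $g(t)\le2/\pi+o(1)\le3/4$ for large $b$. If $|\ep|\ge2$, then
\[g(t)\le\frac1{(b-1)\|t\|}\le\frac{b}{b-1}\cdot\frac4{3|\ep|}\le\frac3{2|\ep|}.\]
The bounds for $s(1)$ and $s(2)$ follow from $e^{-\phi(\ep)}\le3/(2|\ep|)$.
\end{proof}

Now put $B=H^7$. For $i\in\Z$ define the \emph{window}
\[J_i=\{j\in\Z:7L(i-3)<j\le7Li\}.\]
It has $21L$ elements, and every position lies in three windows. By the definition of the digits,
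\begin{equation}\label{agree}
\xi,\xi'\text{ have the same digits on }J_i\quad\Longrightarrow\quad\|(\xi-\xi')B^{-i}\|\le B^{-3}.
\end{equation}
We call $i$ \emph{quiet} for $\zeta\in\Z$ if $\|h\zeta B^{-i}\|\le16H^2B^{-3}$ for some integer $1\le h\le8H^2$. The next lemma says that a difference is determined by the windows at which it is not quiet.

\begin{lem}\label{unique}
Let $L$ be large.

\textup{(i)} For every $\zeta\ne0$, some index is not quiet.

\textup{(ii)} Let $I\subset\Z$, and suppose that every $i\notin I$ is quiet for both $\xi_1-\xi_1'$ and $\xi_2-\xi_2'$. Suppose that on $\bigcup_{i\in I}J_i$ the digits of $\xi_1$ agree with those of $\xi_2$, and the digits of $\xi_1'$ with those of $\xi_2'$. Then $\xi_1-\xi_1'=\xi_2-\xi_2'$.
\end{lem}

\begin{proof}
If $\zeta\ne0$, choose $i$ with $H^{-12}<|\zeta|B^{-i}\le H^{-5}$. Then
\begin{equation}\label{top}
\|h\zeta B^{-i}\|>B^{-2}\quad\text{for all }1\le h\le64H^4.
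\end{equation}
This proves (i). For (ii), let $\zeta=(\xi_1-\xi_1')-(\xi_2-\xi_2')$. If $i\in I$, then $\|\zeta B^{-i}\|\le2B^{-3}$ by \eqref{agree}. If $i\notin I$ and $h_1,h_2$ are the multipliers showing that $i$ is quiet, then $\|h_1h_2\zeta B^{-i}\|\le256H^4B^{-3}\le B^{-2}$. Thus \eqref{top} fails for every $i$, and $\zeta=0$.
\end{proof}

Given $q,r\in\N$, let $V_i\subseteq\Q^2$ be the span of
\[\{\bh\in[2H]^2:\|\bh\cdot(q,r)B^{-i}\|\le B^{-3}\}.\]
Suppose $\bh\in V_i\cap[2H]^2$. By Cramer's rule, some $h\bh$ with $1\le h\le8H^2$ is a combination of at most two of the spanning vectors, with integer coefficients of size at most $8H^2$. Hence
\begin{equation}\label{quiet}
\bh\in V_i\cap[2H]^2\quad\Longrightarrow\quad i\text{ is quiet for }\bh\cdot(q,r).
\end{equation}

\begin{lem}\label{crude}
For large $L$, all $q,r\in\N$ and all $\sigma>0$,
\[\sum_{\xi\in q[H]+r[H]}e^{-\sigma w(\xi)}\le s(\sigma)^{42L}.\]
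\end{lem}

\begin{proof}
By Lemma~\ref{unique}(i) and \eqref{quiet}, each $\bh\in[2H]^2$ with $\bh\cdot(q,r)\ne0$ lies outside some $V_i$. Choose $i$ with $(1,0)\notin V_i$. If $V_i$ contains such an $\bh$, choose $i'$ with $\bh\notin V_{i'}$, so that $V_i\cap V_{i'}=\{0\}$. Otherwise put $i'=i$. In both cases \eqref{agree} shows that distinct elements of $q[H]+r[H]$ have distinct strings of digits on $J_i\cup J_{i'}$. Summing over these strings proves the lemma.
\end{proof}

We come to the central lemma. It constructs a measure of small total mass, independent of $q$ and $r$, which detects every progression containing too many integers of low cost.

\begin{lem}\label{omega}
Fix a cost $\phi$ and $0<\eta\le1/10$, and put $u_L=(3/\eta)\log L$. For large $L$ there is a measure $\omega_L$ on $\Z$, with $\omega_L(\{0\})=0$, whose total mass is at most $H^\alpha$, where
\[\alpha=24\eta+C_1\frac{1+\log s(1)}{\log b}\]
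and $C_1$ depends only on $\eta$, $c$ and an upper bound for $s(2)$. It has the following properties.
\begin{enumerate}
\item[(i)] $\omega_L(\{\xi\})\ge1$ if $0<|\xi|\le2HQ_L$ and $w(\xi)\le u_L$.
\item[(ii)] Let $q,r\le Q_L$ and let $u>u_L$ be an integer. Let $S$ be a subset of a translate of $q[H]+r[H]$, with $w\le u$ on $S$ and $\#S\ge e^{(1-3\eta)u}$. Then there is $S'\subseteq S$ with $\#S'\ge e^{-\eta u}\#S$ such that
\[\omega_L(\{\xi-\xi':(\xi,\xi')\in T\})\ge1\]
for every set $T$ of at least $(\#S')^2/2$ ordered pairs of distinct elements of $S'$.
\end{enumerate}
\end{lem}

\begin{proof}
In (ii) we have $\#S\le9H^2$, so only integers $u$ with $u_L<u\le3\log H$ occur. For such $u$ put
\[k=k_u=\lceil\kappa\log(2+L/u)\rceil,\]
where $\kappa$ is a large constant depending on $\eta$, $c$ and $C_0$. We first claim that
\begin{equation}\label{loss}
k\,\cN(21L,3u/k)\le e^{\eta u/2}.
\end{equation}
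Apply \eqref{strings} with $\sigma=\eta k/18\ge2$. Then $3\sigma u/k=\eta u/6$, and for large $\kappa$
\[21LC_0e^{-c\sigma}\le21LC_0(2+L/u)^{-c\eta\kappa/18}\le\eta u/6.\]
Also $k\le2\kappa\log L\le L^{1/2}\le e^{\eta u/6}$. This proves \eqref{loss}.

\emph{Construction of $\omega_L$.} A \emph{description} is a quadruple $(u,I,\pi,\pi')$. Here $u$ is as above, $I$ is a set of fewer than $k_u$ integers between $1$ and $3+\log Q_L$, and $\pi,\pi'$ are strings of digits on $\bigcup_{i\in I}J_i$, each of cost at most $u$. A pair of integers $(\xi,\xi')$ \emph{fits} the description if $\xi$ and $\xi'$ have the digits $\pi$ and $\pi'$ there, and every $i\notin I$ is quiet for $\xi-\xi'$. By Lemma~\ref{unique}(ii), all pairs that fit a given description have the same difference.

For each description for which this difference exists and is non-zero, place mass $2e^{-2(1-4\eta)u}$ on it. In addition, place unit mass on each $\xi$ in (i). Let $\omega_L$ be the sum of all these masses.

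\emph{The total mass.} An integer as in (i) has at most $u_L/c$ non-zero digits, among at most $2\log Q_L$ positions. So there are at most
\[(5b\log Q_L)^{u_L/c}\le e^{6L/(\eta c)}\]
of them. For given $u$, the number of sets $I$ is at most $(4+\log Q_L)^{2\kappa\log L}\le e^{4\kappa L}$. The number of strings $\pi$ is at most
\[\cN(21Lk,u)\le e^u(e\,s(1))^{C_2L},\]
with $C_2$ depending only on $\kappa$, $c$ and $C_0$. Indeed, if $u\ge L$, then $k\le2\kappa$ and we use \eqref{strings} with $\sigma=1$. If $u<L$, we use it with $\sigma=k$, noting that $ku\le3\kappa L$ and $k\log s(k)\le C_0/c$. Hence the descriptions with a given $u$ carry mass at most
\[2e^{4\kappa L}(e\,s(1))^{2C_2L}e^{8\eta u}.\]
Since $e^u\le H^3$ and there are at most $3\log H\le e^L$ values of $u$, the total mass is as claimed.

\emph{Proof of \textup{(ii)}.} Write each $\xi\in S$ as $\zeta_0+\bh(\xi)\cdot(q,r)$, with $\zeta_0$ fixed and $\bh(\xi)\in[H]^2$. We construct $S'\subseteq S$ together with a subspace $U\subseteq\Q^2$ that contains $\bh(\xi)-\bh(\xi')$ for all $\xi,\xi'\in S'$. Start with $S'=S$ and $U=\Q^2$.

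Suppose there are $k$ indices $i$ with $U\not\subseteq V_i$. Every position lies in three windows, so each $\xi\in S'$ has cost at most $3u/k$ on one of these $k$ windows. By \eqref{loss}, there is one such window $J_i$ on which a proportion at least $e^{-\eta u/2}$ of the elements of $S'$ have identical digits. Replace $S'$ by these elements. By \eqref{agree} we may replace $U$ by the smaller space $U\cap V_i$.

This can happen at most twice. At the end $\#S'\ge e^{-\eta u}\#S\ge e^{(1-4\eta)u}$, and $I=\{i:U\not\subseteq V_i\}$ has fewer than $k$ elements. These lie between $1$ and $3+\log Q_L$, because $V_i=\Q^2$ when $i\le0$ or $B^{i-3}\ge Q_L$.

By \eqref{quiet}, every pair $(\xi,\xi')$ from $S'$ fits the description formed from $u$, $I$ and its own digits. Distinct elements $\xi,\xi'$ of $S'$ have distinct strings on $\bigcup_{i\in I}J_i$, since otherwise $(\xi,\xi')$ and $(\xi,\xi)$ would fit the same description. So the pairs in $T$ give $\#T\ge\frac12e^{2(1-4\eta)u}$ different descriptions, and together these place mass at least $1$ on the differences.
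\end{proof}

\begin{cor}\label{single}
Let $L$ be large, $q\le Q_L$ and $\omega_L(q[4H])<1$. Then for every integer $u>u_L$, each translate of $q[2H]$ contains fewer than $e^{(1-3\eta)u}$ integers with $w\le u$. Moreover,
\[\sum_{0<|h|\le2H}e^{-w(hq)}\le L^{-2}.\]
\end{cor}

\begin{proof}
For the first assertion, apply Lemma~\ref{omega}(ii) with $r=q$ and with $T$ the set of all pairs of distinct elements of $S'$; note that $\#S'\ge2$. By Lemma~\ref{omega}(i), every term in the sum has $w(hq)>u_L$. So the sum is at most $\sum_{u>u_L}e^{1-3\eta u}\ll L^{-9}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Take $\phi$ and $m$ from Lemma~\ref{cost}, using part (ii) when it applies and $b$ is large enough for the $\beta$ below to be less than $1$. Fix $\eta$, and let $\omega_L$ and $\alpha$ be given by Lemma~\ref{omega}. Note that $mq\le Q_L$ for $q\in\cQ_L$. By \eqref{fourier} it suffices to bound the corresponding sums of $e^{-w}$ for $mq$ and $mr$.

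\emph{Step 1: the bounds by $H^\beta$.} In the case of Lemma~\ref{cost}(ii), they follow for all $q,r$ from Lemma~\ref{crude} with $\sigma=1$, and $\beta=42\log s(1)/\log b$. In this case put $\cB_L'=\emptyset$ and $\alpha'=0$.

In the general case, choose $\sigma\ge1$ with $s(\sigma)^{42}\le b^{1/4}$, and put $\delta=1/(4\sigma)$. By Lemma~\ref{crude}, at most $H^{1/2}$ elements of $mq[H]+mr[H]$ have $w\le\delta\log H$. In particular $E_L(q)\le H^{1/2}+2H^{1-\delta}$ for every $q$.

Let $\omega_L'$ and $\alpha'$ be given by Lemma~\ref{omega} for the cost $\phi/8$, and put
\[\cB_L'=\{r\in\cQ_L:\omega_L'(mr[4H])\ge1\}.\]
Let $r\in\cQ_L\setminus\cB_L'$, let $P$ be a translate of $mr[H]$, and let $\xi_0$ minimize $w$ on $P$. Then $w(\xi-\xi_0)\le4w(\xi)$ on $P$, so Corollary~\ref{single} gives
\[\sum_{\xi\in P}e^{-w(\xi)/2}\le\sum_{|h|\le2H}e^{-w(hmr)/8}\le2.\]
Summing over $2H+1$ translates, we get $E_{\ell,L}(q,r)\le H^{1/2}+6H^{1-\delta/2}$ for every $q$. So we may take $\beta=1-\delta/3$.

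\emph{Step 2: the set $\cB_L$.} Put $Y=H^{7\beta}$ and $\theta=\max(\alpha,\alpha')+14\beta+\eta$. Let $\cB_L$ be the union of $\cB_L'$ with
\[\{ag\in\cQ_L:\ a,g\in\N,\ a\le Y,\ \omega_L(mg[4HY])\ge1\}.\]
A non-zero integer lies in $mg[X]$ for at most $X$ values of $g$. Hence
\[\#\cB_L\le4H^{1+\alpha'}+4Y^2H^{1+\alpha}\le H^{1+\theta}.\]
Taking $a=1$, we see that Corollary~\ref{single} applies to $mq$ for every $q\in\cG_L$. This proves (a).

\emph{Step 3: exceptional partners.} Let $q\in\cG_\ell$, let $r\in\cG_L$ be an exceptional partner, and put
\[\Delta_r=\{hmq+h'mr:|h|\le2H,\ 0<|h'|\le2H\}.\]
We claim that $\omega_L(\Delta_r)\ge1$. Let $\Lambda=(mq[b^\ell]+mr[H])\setminus mq[b^\ell]$, a subset of $\Delta_r\setminus\{0\}$. Since $E_\ell(q)\le\ell^{-2}$, we have $\sum_{\xi\in\Lambda}e^{-w(\xi)}>L^{-2}$.

If some $\xi\in\Lambda$ has $w(\xi)\le u_L$, the claim follows from Lemma~\ref{omega}(i). Otherwise there is an integer $u>u_L$ for which $S=\{\xi\in\Lambda:w(\xi)\le u\}$ has at least $e^{(1-\eta)u}$ elements, because $\sum_{u>u_L}e^{1-\eta u}\ll L^{-3}$. Let $S'$ be given by Lemma~\ref{omega}(ii), so that $\#S'\ge e^{(1-2\eta)u}$.

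Fix a representation $hmq+h'mr$ of each element of $S'$, with $|h|\le b^\ell$ and $|h'|\le H$, and group the elements according to $h'$. Each group lies in a translate of $mq[b^\ell]$, and $u>u_L\ge u_\ell$. By Corollary~\ref{single} at level $\ell$, each group has fewer than $e^{(1-3\eta)u}\le\#S'/2$ elements. So at least $(\#S')^2/2$ ordered pairs have their entries in different groups. The differences of these pairs lie in $\Delta_r$, and the claim follows.

For fixed $q$, an integer lies in $\Delta_r$ for at most $20H^2$ values of $r$, at most one for each $(h,h')$. Therefore $q$ has at most $20H^{2+\alpha}\le H^{2+\theta}$ exceptional partners. If $M(q,r)\le Y$ and $g=\gcd(q,r)$, then $\Delta_r\subseteq mg[4HY]$ and $r/g\le Y$. The claim would then put $r$ in $\cB_L$, which is excluded. This proves (b).

\emph{Step 4: integers of polynomial size.} If $q,r\le H^\lambda$, all the integers in Steps 2 and 3 have size $H^{O(1)}$, so those that are non-zero have $H^{o(1)}$ divisors. Thus a non-zero $\xi$ lies in $mg[4HY]$ for $H^{o(1)}$ of the relevant $g$, and likewise for the sets defining $\cB_L'$. It lies in $\Delta_r$ for $H^{1+o(1)}$ of the relevant $r$, since $r$ divides a non-zero integer $\xi-hmq$ with $|h|\le2H$. This proves (c).

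Finally, in the case of Lemma~\ref{cost}(ii) the constant $C_1$ depends only on $\eta$, and $\log s(1)/\log b\to0$. So $\beta$ and $\theta$ become as small as we wish on choosing first $\eta$ small and then $b$ large.
\end{proof}

\section{Smoothing and integral estimates}\label{sec3}

We use Selberg's polynomials \cite[Chapter 1]{Mont}. For an arc $I\subset\R/\Z$ of length $|I|<1$ and $n\in\N$, there are trigonometric polynomials $S^-\le\mathbf 1_I\le S^+$ of degree at most $n$ such that
\[\widehat{S^\pm}(0)=|I|\pm\frac1{n+1},\qquad|\widehat{S^\pm}(h)|\le\frac1{n+1}+\min\Big(|I|,\frac1{\pi|h|}\Big)\quad(h\ne0).\]

\begin{lem}\label{smooth}
Let $\ell\le L$, $\ell^2b^{-\ell}\le\rho\le\frac14$ and $L^2b^{-L}\le\rho'\le\frac14$. For $q,r\in\N$ and $y,y'\in\R$ put $A=\{x:\|qx-y\|<\rho\}$ and $A'=\{x:\|rx-y'\|<\rho'\}$. Then
\begin{align}
\mu(A)&=2\rho\big(1+O(\ell^{-2}+E_\ell(q))\big),\label{first}\\
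\mu(A\cap A')&\le\big(1+E_{\ell,L}(q,r)\big)\Big(4\rho\rho'\big(1+O(\ell^{-2})\big)+O\big(\sqrt{\rho\rho'/M(q,r)}\big)\Big).\label{second}
\end{align}
\end{lem}

\begin{proof}
Let $S^\pm$ and $T^\pm$ be the Selberg polynomials of the two arcs, of degrees $b^\ell$ and $b^L$. Then $|\widehat{S^\pm}(h)|\le3\min(\rho,1/|h|)$ for $h\neq0$, and similarly for $T^\pm$. Integrating $S^\pm(qx)$ against $\mu$ gives \eqref{first}.

The function $F(x)=S^+(qx)T^+(rx)$ majorizes $\mathbf 1_{A\cap A'}$, and its frequencies lie in $q[b^\ell]+r[H]$. As $F\ge0$, we have $|\widehat F(\xi)|\le\widehat F(0)$. Hence $\mu(A\cap A')\le(1+E_{\ell,L}(q,r))\widehat F(0)$. Write $q/r=a/a'$ in lowest terms, so that $M(q,r)=aa'$. Then
\[\widehat F(0)=\sum_{t\in\Z}\widehat{S^+}(ta')\,\widehat{T^+}(-ta).\]
The term $t=0$ is $4\rho\rho'(1+O(\ell^{-2}))$. Since $\sum_{t\ge1}\min(\rho,1/(ta'))^2\le2\rho/a'$, the Cauchy--Schwarz inequality bounds the other terms by $O(\sqrt{\rho\rho'/(aa')})$.
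\end{proof}

\begin{lem}\label{gcd}
Let $d\ge3$, $Y\ge1$ and $v_q\ge0$. Then
\[\sum_{q,r:\ M(q,r)\ge Y}\sqrt{v_qv_r}\,M(q,r)^{-d/2}\ll Y^{1-d/2}\log(2Y)\sum_qv_q.\]
\end{lem}

\begin{proof}
Use $2\sqrt{v_qv_r}\le v_q+v_r$. For fixed $q$, the reduced fraction $a/a'=q/r$ determines $r$. So the left side is at most $\sum_qv_q\sum_{aa'\ge Y}(aa')^{-d/2}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec4}

Let $\beta,\theta$ be as in Proposition~\ref{key}, and let $d_0$ be the least integer with
\begin{equation}\label{d0}
d_0(1-\beta)>2+\theta.
\end{equation}
Then $d_0\ge3$, with equality for one-missing-digit measures in large bases. Let $d\ge d_0$, and put
\[\nu=\mu^d,\qquad v_q=(2\psi(q))^d,\qquad A_q=\{\bx:\|q\bx-\by_q\|<\psi(q)\}.\]
We discard finitely many $q$, and all $q$ with $\psi(q)=0$. So we may assume that $0<\psi(q)\le1/4$ and that \eqref{decay} holds for every $q$ considered.

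Given a large integer $L_0$, define the \emph{level} of $q$ as the least $L\ge L_0$ with $\psi(q)\ge L^2b^{-L}$. If $q$ has level $L$, then $2\cL(q)\le L$ by \eqref{decay}. Hence $\log\log q\le0.6L/\log L$, and $q\in\cQ_L$. We call $q$ \emph{good} if $q\in\cG_L$ and \emph{bad} otherwise. If $L>L_0$, then $\psi(q)\le bL^2/H$.

The sets $A_q$ are products, so Lemma~\ref{smooth} applies in each coordinate. For good $q$, \eqref{first} and Proposition~\ref{key}(a) give
\begin{equation}\label{good}
\nu(A_q)=v_q\big(1+O(L_0^{-2})\big).
\end{equation}
For bad $q$ of level $L>L_0$ they give $v_q+\nu(A_q)\ll(L^2H^{\beta-1})^d$. Therefore, by \eqref{d0},
\begin{equation}\label{bad}
\sum_{q\text{ bad}}\big(v_q+\nu(A_q)\big)\ll b^{(1+\theta)L_0}+\sum_{L>L_0}H^{1+\theta}(L^2H^{\beta-1})^d\ll b^{(1+\theta)L_0}.
\end{equation}
If $\sum_qv_q<\infty$, fix any large $L_0$. Then $\sum_q\nu(A_q)<\infty$, and the Borel--Cantelli lemma gives the convergence part.

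Now suppose that $\sum_qv_q=\infty$. Let $N$ be large, put $\Psi=\Psi(N)=\sum_{q\le N}v_q$, and let $L_0$ be the largest integer with $b^{(2+\theta)L_0}\le\Psi^{1/2}$. Thus $L_0\asymp\log\Psi$. Let $Z_N=\sum_{q\le N}\mathbf 1_{A_q}$, and let $Z$ be the part of this sum over good $q$. By \eqref{good} and \eqref{bad},
\begin{equation}\label{mean}
\int(Z_N-Z)\,d\nu\ll\Psi^{1/2},\qquad\int Z\,d\nu=\Psi\big(1+O(L_0^{-2})\big).
\end{equation}
To bound $\int Z^2\,d\nu$, consider good $q,r\le N$ of levels $\ell\le L$. There are three cases.

Suppose first that $r$ is not an exceptional partner of $q$; this includes $r=q$. Raise \eqref{second} to the power $d$, and use $(X+Y)^d\le(1+\epsilon)^dX^d+(1+1/\epsilon)^dY^d$ with $\epsilon=L_0^{-2}$. This gives
\[\nu(A_q\cap A_r)\le\big(1+O(L_0^{-2})\big)v_qv_r+O\big(L_0^{2d}\sqrt{v_qv_r}\,M(q,r)^{-d/2}\big).\]
By Lemma~\ref{gcd}, these pairs contribute at most $(1+O(L_0^{-2}))\Psi^2+O(L_0^{2d}\Psi)$ to $\int Z^2\,d\nu$.

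Next suppose that $r$ is an exceptional partner and $L=L_0$. Each $q$ has at most $\Psi^{1/2}$ such partners, and $\nu(A_q\cap A_r)\le\nu(A_q)\ll v_q$. These pairs contribute $O(\Psi^{3/2})$.

Finally, suppose that $r$ is an exceptional partner and $L>L_0$. By \eqref{second} and Proposition~\ref{key}(b),
\[\nu(A_q\cap A_r)\ll H^{\beta d}\big(v_qv_r+\sqrt{v_qv_r}\,M(q,r)^{-d/2}\big).\]
Each $q$ has at most $H^{2+\theta}$ such partners of level $L$. They satisfy $v_r\ll(L^2/H)^d$ and $M(q,r)>H^{7\beta}$. By Lemma~\ref{gcd}, the contribution of a given $L$ is
\[\ll\Psi\big(H^{2+\theta}(L^2H^{\beta-1})^d+LH^{\beta(7-5d/2)}\big).\]
By \eqref{d0} and $d\ge3$, the sum over $L$ is $O(\Psi)$.

With \eqref{mean}, we conclude that $Z$ has variance $O(\Psi^2(\log\Psi)^{-2})$. The inequalities of Chebyshev and Markov now give, for each $\epsilon>0$,
\begin{equation}\label{tail}
\nu\big(|Z_N-\Psi(N)|>\epsilon\Psi(N)\big)\ll_\epsilon(\log\Psi(N))^{-2}.
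\end{equation}
Let $N_j$ be least with $\Psi(N_j)\ge(1+\epsilon)^j$. Since $v_q\le1$, we have $\Psi(N_j)\sim(1+\epsilon)^j$. By \eqref{tail} and the Borel--Cantelli lemma, almost surely $|Z_{N_j}-\Psi(N_j)|\le\epsilon\Psi(N_j)$ for all large $j$. Both $Z_N$ and $\Psi(N)$ are non-decreasing, so almost surely all limit points of $Z_N/\Psi(N)$ lie between $(1-\epsilon)/(1+\epsilon)$ and $(1+\epsilon)^2$. Letting $\epsilon\to0$ along a sequence proves the counting formula, and with it the divergence part.\qed

\section{Proof of Theorem~\ref{sharp}}\label{sec5}

We take denominators that are sums of $k$ widely spaced powers of $b$. Then $qx$ is distributed roughly like the $k$-fold convolution of $\mu$, and a test at scale $b^{-L}$ can tell this apart from Lebesgue measure when $k$ is a small multiple of $\log L$.

Since $\mu$ is not Lebesgue measure, $\widehat\mu(h_0)\ne0$ for some $h_0\in\N$. Put $\rho=|\widehat\mu(h_0)|/2$. For each large $k$ let
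\[n=\lceil\rho^{-4k}\rceil\ge16^k,\qquad L=n^2,\qquad T=\lceil b^{dL/k}\rceil.\]
Choose a set $\mathcal D_k$ of exactly $b^{dL}$ integers of the form
\[q=\sum_{i=1}^kb^{La_i},\qquad a_i\in\Z,\quad(i-1)T<a_i\le iT.\]
These integers have exactly $k$ non-zero digits in base $b$, so the sets $\mathcal D_k$ are disjoint. Put $\psi=b^{-L}$ on $\mathcal D_k$, and $\psi=0$ outside their union. Each $\mathcal D_k$ contributes $1$ to $\sum_q\psi(q)^d$, so the series diverges. As $k\asymp\log L$, we have $\log\log q\ll L/\log L$ and hence $\cL(q)\ll L$ on $\mathcal D_k$. Thus $\psi(q)\le b^{-c\cL(q)}$ for some $c>0$.

Define
\[G(t)=\frac1n\sum_{j=0}^{n-1}e(h_0b^{jn}t),\qquad U_k=\{t\in[0,1]:|G(t)|\le\tfrac14n^{-1/4}\}.\]
Since $\int_0^1|G|^2=1/n$, the complement of $U_k$ has Lebesgue measure at most $16n^{-1/2}$.

Let $q\in\mathcal D_k$. Then
\[G(qx)=\frac1n\sum_{j=0}^{n-1}\prod_{i=1}^ke(h_0b^{La_i+jn}x).\]
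Replace each $b^{La_i+jn}x$ modulo $1$ by the number formed from the $n$ digits of $x$ that follow position $La_i+jn$. The error is $O(kb^{-n})$. These blocks of digits are disjoint, so we obtain an average of $n$ independent random variables of modulus $1$. Their common mean is $z^k$, where $|z|\ge\rho$, and $\rho^k\ge n^{-1/4}$. Chebyshev's inequality gives
\[\mu\big(\{x:|G(qx)|\le\tfrac12n^{-1/4}\}\big)\ll n^{-1/2}.\]

If $y\in U_k$ and $\|qx-y\|<b^{-L}$, then $|G(qx)-G(y)|\ll b^{-n}$, so $x$ lies in the set just estimated. By Fubini's theorem,
\[\int_{[0,1]^d}\mathbf 1_{U_k}(y_1)\sum_{q\in\mathcal D_k}\mu^d\big(\{\bx:\|q\bx-\by\|<\psi(q)\}\big)\,d\by\ll n^{-1/2}\le4^{-k}.\]
This is summable in $k$. Also, almost every $y_1$ lies in $U_k$ for all large $k$. Hence $\sum_q\mu^d(\{\bx:\|q\bx-\by\|<\psi(q)\})<\infty$ for almost every $\by$, and the Borel--Cantelli lemma completes the proof.\qed

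\section{Proof of Theorem~\ref{line}}\label{sec6}

Discard the finitely many $n$ with $n^{-\tau}>1/4$. Put $v_n=2n^{-\tau}$ and $\Psi=\sum_{n\le N}v_n\asymp N^{1-\tau}$. This time we use a single level, namely the least $L\ge1$ with $b^L\ge L^2N^\tau$. Then $H=N^{\tau+o(1)}$, and either growth hypothesis gives $q_n\in\cQ_L$ for all $n\le N$ when $N$ is large. Put
\[\Gamma=\sum_{n,n'\le N}\sqrt{v_nv_{n'}}\,M(q_n,q_{n'})^{-1/2}.\]
By Lemma~\ref{smooth}, the event attached to $q_n\in\cG_L$ has measure $v_n(1+O(L^{-2}))$. The non-exceptional pairs from $\cG_L$ contribute at most $(1+O(L^{-2}))\Psi^2+O(\Gamma)$ to the second moment. So \eqref{tail}, and hence \eqref{count1}, follows as in Section~\ref{sec4} once we show the following for some $\delta'>0$:
\begin{itemize}
\item $O(\Psi^{1-\delta'})$ of the $q_n$ lie in $\cB_L$;
\item $\Gamma\ll\Psi^{2-\delta'}$;
\item the exceptional pairs contribute $O(\Psi^{2-\delta'})$ to the second moment.
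\end{itemize}

(i) Take $\tau_0=1/(3+\theta)$. At most $H^{1+\theta}$ of the $q_n$ lie in $\cB_L$, and the exceptional pairs contribute $O(H^{2+\theta}\Psi)$. Both bounds suffice, as $\tau(2+\theta)<1-\tau$. For fixed $n$ the ratios $q_n/q_{n'}$ are distinct, so
\[\sum_{n'\le N}M(q_n,q_{n'})^{-1/2}\le N^{1/2}+\sum_{aa'\le N}(aa')^{-1/2}\ll N^{1/2}\log N.\]
Hence $\Gamma\ll\Psi N^{1/2}\log N$, which suffices since $\tau<1/2$.

(ii) Take $b$ so large that $\beta+\theta<(1-\tau_1)^2$. Now $q_N\le H^{O(1)}$, so Proposition~\ref{key}(c) applies, and at most $H^\theta$ of the $q_n$ lie in $\cB_L$. By the Cauchy--Schwarz inequality and the divisor bound,
\[\Gamma\le\sum_g\Big(\sum_{n\le N:\ g\mid q_n}\sqrt{v_ng/q_n}\Big)^2\ll\log N\sum_{n\le N}v_n\,\#\{g:g\mid q_n\}\le\Psi N^{o(1)}.\]
Each $q_n$ has at most $H^{1+\theta}$ exceptional partners, and their weights $v_{n'}$ add up to $O(H^{(1+\theta)(1-\tau)})$. By \eqref{second}, the exceptional pairs contribute
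\[\ll H^\beta\big(\Psi H^{(1+\theta)(1-\tau)}+\Gamma\big).\]
All three bounds suffice, because $\beta+\theta<(1-\tau)^2$.

For the last assertion of (ii), define levels as in Section~\ref{sec4}, with $d=1$ and a fixed large $L_0$. An integer $q$ of level $L$ satisfies $q\le H^{1/\delta}$. By Proposition~\ref{key}(c), at most $H^\theta$ such integers are bad. For $L>L_0$ they contribute $O(L^2H^{\theta+\beta-1})$ to $\sum_q\mu(A_q)$, which is summable in $L$. The good integers contribute $O(\sum_q\psi(q))$. The Borel--Cantelli lemma gives $\mu(W_1(\psi,\by))=0$.\qed

\end{document}
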